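\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{tikz,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ray}{\mathrm{ray}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{On Computing Shortest $k$-Link Paths in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Length and number of links are the two standard measures for a path among obstacles in the plane. Each of them can be minimized in polynomial time. In 1992, Mitchell, Piatko and Arkin studied the problem of controlling both: given a polygon $P$ with $n$ vertices, two points $s,t\in P$, an integer $k$ and a bound $L$, is there a path from $s$ to $t$ in $P$ with at most $k$ links and Euclidean length at most $L$? They gave an approximation scheme for simple polygons. For polygons with holes their algorithm needs up to $2k$ links, and the complexity of the problem has remained open. We settle it with the following results: (i) the problem is NP-hard, it is W[1]-hard in $k$, and under the exponential time hypothesis it cannot be solved in time $f(k)\,n^{o(k)}$; (ii) it can be solved in time $n^{\cO(k)}$; (iii) a path with at most $k$ links whose length is within a factor $1+\eps$ of the optimum can be computed in time polynomial in the input size and $1/\eps$. The lower bounds build on the mirror construction that Conradi and Driemel developed for the $k$-shortcut Fr\'echet distance.
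\end{abstract}

\section{Introduction}

A route among obstacles should be short, and it should not turn too often. Turns slow down a robot, and they require a joint in a pipe or a relay in a line-of-sight connection. Taken separately, both objectives are well understood. In a polygon with holes and $n$ vertices, a Euclidean shortest path can be found in $\cO(n\log n)$ time~\cite{HS99}, and a path with the fewest links in near-quadratic time~\cite{MRW92}. However, a shortest path may have many links, and a minimum-link path may be very long. This leads to the \emph{shortest $k$-link path problem}, which asks for the shortest path among those with at most $k$ links.

In a graph, the corresponding problem is solved by $k$ rounds of the Bellman--Ford algorithm. Polynomial time also suffices for rectilinear paths among rectilinear obstacles, see~\cite{Wang17} and the references there. For unrestricted links no such discretization is known. An optimal path may bend in the middle of an edge or away from the boundary, and the position of one bend depends on the positions of all others. Determining the complexity of the problem in polygons with holes is posed as an open problem in Mitchell's survey~\cite{Mit00} and in the Handbook of Discrete and Computational Geometry~\cite{Mit04}.

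\subparagraph{Our contribution}
We show that the problem is NP-hard, and that under the exponential time hypothesis (ETH) the exponent of the best running time grows linearly in $k$. We also give a fully polynomial-time approximation scheme that respects the bound of $k$ links exactly. To our knowledge, these are the first NP-hardness result for the problem and the first such scheme for polygons with holes.

\subparagraph{Previous work}
The closest work is that of Mitchell, Piatko and Arkin~\cite{MPA92}. In a simple polygon, they find a $k$-link path of length at most $1+\eps$ times the optimum in time polynomial in the input size and $\log(1/\eps)$. In a polygon with holes, they find a path with up to $2k$ links that is no longer than a shortest $k$-link path. The approximation algorithms of Daescu, Mitchell, Ntafos, Palmer and Yap~\cite{DMNPY05} for weighted subdivisions also exceed the number of links by a constant factor. Arkin, Mitchell and Piatko~\cite{AMP91} proved NP-hardness for other pairs of criteria, such as length and total turning angle.

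Lower bounds that encode exponentially many paths as positions along a segment go back to Canny and Reif~\cite{CR87}. Buchin, Driemel and Speckmann~\cite{BDS14} encoded partial sums in this way to show that the shortcut Fr\'echet distance is NP-hard. Kostitsyna, L\"offler, Polishchuk and Staals~\cite{KLPS17} used a similar encoding for minimum-link paths in three dimensions, and for planar minimum-link paths that may bend only on the boundary. Conradi and Driemel~\cite{CD22} added a gadget in which a constant number of shortcuts select one entry from a whole table. This gave them an ETH-based lower bound in terms of the number of shortcuts. Their idea is the starting point of our reduction.

\subsection{Basic definitions}

\begin{definition}[Polygonal domain]
A polygonal domain $P$ is a compact connected region of the plane that is the closure of its interior and is bounded by pairwise disjoint simple closed polygons. Two points $x,y$ see each other if the segment $\overline{xy}$ is contained in $P$.
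\end{definition}

\begin{definition}[$k$-link path]
A path from $s$ to $t$ is a sequence $s=q_0,q_1,\ldots,q_\kappa=t$ in which consecutive points see each other. The segments $\overline{q_{r-1}q_r}$ are its links, the points $q_1,\ldots,q_{\kappa-1}$ are its bends, and its length is $\sum_r|q_r-q_{r-1}|$, where $|\cdot|$ is the Euclidean norm. It is a $k$-link path if $\kappa\leq k$. We write $\opt_k$ for the minimum length of a $k$-link path from $s$ to $t$, and $\opt_k=\infty$ if there is none. The smallest $k$ with $\opt_k<\infty$ is the link distance of $s$ and $t$.
\end{definition}

The minimum is attained by compactness. Throughout, $P$ has $n$ vertices. These vertices and the points $s,t$ have integer coordinates of absolute value at most $N$, where $N\geq4$. In the decision problem we are also given a rational number $L>0$, and $\beta$ denotes the total bit length of $N$ and $L$. A Euclidean shortest path bends only at vertices, so we may assume $k\leq n+1$.

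\subsection{Overview of this paper}

Section~\ref{sec:exact} shows that the problem is solvable in polynomial time for each fixed $k$. This is a direct application of real algebraic geometry, and it serves as the benchmark for the lower bound.

\begin{theorem}\label{thm:exact}
One can decide whether $\opt_k\leq L$ in time $n^{\cO(k)}\beta^{\cO(1)}$.
\end{theorem}

Our first main result, proved in Section~\ref{sec:hard}, says that this exponent is optimal up to a constant factor. Recall that ETH asserts that, for some $\delta>0$, $3$-SAT with $p$ variables cannot be solved in time $\cO(2^{\delta p})$~\cite{IPZ01}.

\begin{theorem}\label{thm:hard}
Deciding whether $\opt_k\leq L$ in a polygonal domain is NP-hard, and it is W[1]-hard with parameter $k$. Unless ETH fails, it cannot be done in time $f(k)\,(n\beta)^{o(k)}$ for any function $f$. All of this holds even if $k$ is the link distance of $s$ and $t$ and every edge of $P$ is horizontal, vertical or of slope $\pm1$.
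\end{theorem}

Following Conradi and Driemel~\cite{CD22}, we reduce from a problem in which one entry has to be selected from each of several tables so that a target sum is reached. Every entry gets its own mirror, and partial sums are stored as positions on mirrors. The new difficulty is that our paths are free to bend anywhere, so that a mirror imposes an inequality instead of an equation. We arrange the mirrors along a spiral, where these inequalities add up. The bound on the links then forces the selected sum to be at least the target, and the bound on the length forces it to be at most the target.

The reduction uses coordinates with polynomially many bits, so it shows weak NP-hardness. We make no claim about polynomially bounded coordinates. Nor do we claim membership in NP, which involves comparing sums of square roots even when the number of links is unrestricted.

In Section~\ref{sec:apx} we prove our second main result. Let $E$ be the number of pairs that see each other among the vertices of $P$ and the points $s,t$. Thus $n\leq E=\cO(n^2)$.

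\begin{theorem}\label{thm:apx}
Given $P,s,t,k$ and $0<\eps\leq1$, one can compute a $k$-link path from $s$ to $t$ of length at most $(1+\eps)\,\opt_k$, or report correctly that no $k$-link path exists. The algorithm performs
\[\cO\bigl(k^3E^2(\eps^{-2}+\log\log(kN))\bigr)\]
arithmetic operations on rational numbers with $\cO(k\log(kN/\eps))$ bits.
\end{theorem}

We cannot round the bends to a grid, since an arbitrarily small displacement may cost an additional link. We therefore keep the geometry exact and round only lengths, as in Hassin's scheme for restricted shortest paths in graphs~\cite{Has92}. The directions in which a vertex can be passed within a given budget may still form many intervals. We show that two directions per visibility sector suffice, because the next link has to cross one of the two extreme rays. Keeping only extreme reachable states is also the principle of the approximation algorithms in~\cite{DH13,CD22}. There it loses a factor of $3$, whereas here it loses nothing.

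The dependence on $1/\eps$ cannot be made polylogarithmic, as it is for simple polygons, unless $\mathrm{P}=\mathrm{NP}$ (Corollary~\ref{cor:precision}).

\section{Preliminaries}

In both algorithms we assume that $s$ does not see $t$, as the problem is trivial otherwise. An \emph{anchor} is a vertex of $P$ or one of the points $s,t$. A \emph{direction} is a non-zero vector up to positive scaling, and $\ray(v,u)=\{v+\rho u\mid\rho\geq0\}$.

\begin{definition}[Sector]
A direction is critical at an anchor $v$ if it is parallel to a coordinate axis, or if it equals $\pm(w-v)$ for an anchor $w\neq v$ that sees $v$. A sector $\sigma$ with apex $v$ is either a single critical direction at $v$, or the closed arc between two consecutive critical directions at $v$. Let $\sigma^\circ$ be the single direction in the first case and the open arc in the second. The front region $R^+_\sigma$ and the back region $R^-_\sigma$ are
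\[R^\pm_\sigma=\text{the closure of }\{x\mid x\text{ sees }v\text{ and }x\in\ray(v,\pm u)\text{ for some }u\in\sigma^\circ\}.\]
\end{definition}

There are $\cO(E)$ sectors. For a fixed apex, the sets $\sigma^\circ$ partition the directions. Each sector spans an angle of at most $\pi/2$, so its directions are linearly ordered. The word ``between'' refers to this order and allows equality. The next lemma records the usual decomposition of a visibility polygon into triangles.

\begin{lemma}\label{lem:sector}
Let $\sigma$ be a sector with apex $v$.
\begin{enumerate}
\item[(i)] Each of $R^+_\sigma$ and $R^-_\sigma$ is a point, a segment or a triangle that contains $v$ and lies in $P$.
\item[(ii)] Suppose that $\sigma$ is an arc, and let $C=\{v+\rho u\mid\rho>0,\ u\in\sigma^\circ\}$. Then $R^+_\sigma\cap C$ contains no anchor, and it is both open and closed in $P\cap C$.
\end{enumerate}
\end{lemma}
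\begin{proof}
Since $-\sigma$ is a sector as well, it suffices to consider $R^+_\sigma$. The case of a single direction is clear, so let $\sigma$ be an arc. Near $v$, the domain coincides with the plane or with a cone bounded by critical directions. Hence either all rays with direction in $\sigma^\circ$ leave $P$ immediately, or all of them enter its interior. In the first case $R^+_\sigma=\{v\}$, and both claims hold.

In the second case, consider the first boundary point after $v$ on such a ray. It is not a vertex, as the direction is not critical. So the ray crosses the relative interior of an edge transversally and leaves $P$ there. This edge is a locally constant function of the direction, and therefore it is the same edge $e$ on all of $\sigma^\circ$. Thus $R^+_\sigma$ is the triangle that $e$ cuts from the closure of $C$. An anchor in $R^+_\sigma\cap C$ would define a critical direction in $\sigma^\circ$, so there is none. Near each point in the relative interior of $e$, the domain coincides with a half-plane bounded by $e$. Hence $R^+_\sigma\cap C$ is open in $P\cap C$. It is closed in $P\cap C$ because $R^+_\sigma$ is closed.
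\end{proof}

Each region is described by $\cO(1)$ linear inequalities with integer coefficients of $\cO(\log N)$ bits. The visibility graph can be computed with $\cO(n^2)$ operations~\cite{AAGHI86}. After that, we sort the critical directions and find each region by testing one ray against all edges. In total this takes $\cO(E^2)$ operations.

Next we show that every link can be assumed to pass through an anchor. Local optimality conditions of this kind are also used in~\cite{MPA92}.

\begin{lemma}\label{lem:anchored}
If $\opt_k<\infty$, then there are a path $q_0,\ldots,q_\kappa$ of length $\opt_k$ with $2\leq\kappa\leq k$, and sectors $\sigma_1,\ldots,\sigma_\kappa$ with apices $s=v_1,v_2,\ldots,v_\kappa=t$, such that for all $1\leq r\leq\kappa$
\[v_r\in\overline{q_{r-1}q_r},\qquad q_r-q_{r-1}\in\sigma_r,\qquad q_{r-1}\in R^-_{\sigma_r},\qquad q_r\in R^+_{\sigma_r}.\]
\end{lemma}
\begin{proof}
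Among the shortest $k$-link paths take one with the fewest links. Its links have positive length, and no two consecutive links are collinear. The first link contains $s$ and the last one contains $t$.

Suppose that another link $\overline{q_{r-1}q_r}$ contains no anchor. Choose $q'\neq q_r$ on the next link, so close to $q_r$ that the closed triangle $\triangle$ with corners $q_{r-1},q_r,q'$ contains no vertex of $P$. Assume that an edge $e$ meets the interior of $\triangle$. Then $\triangle$ has corners strictly on both sides of the line through $e$, so the chain $q_{r-1},q_r,q'$ passes from one side to the other at some point $x$. The endpoints of $e$ lie outside $\triangle$, so $x$ is in the relative interior of $e$. This is impossible, since the chain lies in $P$ and $P$ is a half-plane near $x$.

Hence the interior of $\triangle$ avoids the boundary of $P$. As $P$ is convex near $q_r$, it contains interior points of $\triangle$, and so $\triangle\subseteq P$. Replacing $q_r$ by $q'$ now gives a shorter path with the same number of links, a contradiction.

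We can thus pick an anchor $v_r$ on each link, with $v_1=s$ and $v_\kappa=t$. Let $\sigma_r$ be the sector with apex $v_r$ and $q_r-q_{r-1}\in\sigma_r^\circ$. The remaining claims follow from the definition of the regions.
\end{proof}

\section{Exact decider algorithm}\label{sec:exact}

\subsection{Description of the algorithm}

We enumerate all $2\leq\kappa\leq k$ and all sequences of sectors $\sigma_1,\ldots,\sigma_\kappa$ with apices $s=v_1,\ldots,v_\kappa=t$. Put $q_0=s$ and $q_\kappa=t$. For each sequence we test whether there are points $q_1,\ldots,q_{\kappa-1}$ and real numbers $\theta_r\in[0,1]$ and $d_r\geq0$ with $\sum_r d_r\leq L$ and
\begin{align*}
&q_r\in R^+_{\sigma_r}\cap R^-_{\sigma_{r+1}}&&(1\leq r<\kappa),\\
&v_r=(1-\theta_r)q_{r-1}+\theta_rq_r,\qquad d_r^2\geq|q_r-q_{r-1}|^2&&(1\leq r\leq\kappa).
\end{align*}
We accept if one of these systems has a solution.

\subsection{Analysis}

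We use the following result of Renegar~\cite{Ren92}. The solvability over the reals of $p$ polynomial equations and inequalities of degree at most two in $q$ variables, with integer coefficients of at most $b$ bits, can be decided in time $(2p)^{\cO(q)}b^{\cO(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $\opt_k\leq L$, then Lemma~\ref{lem:anchored} provides a solution to one of the systems. Conversely, in any solution the $r$th link is the union of $\overline{q_{r-1}v_r}$ and $\overline{v_rq_r}$. Both lie in $P$ by Lemma~\ref{lem:sector}(i), so the solution is a $k$-link path of length at most $L$. There are $n^{\cO(k)}$ systems, each with $\cO(k)$ variables and constraints. Each is decided in time $k^{\cO(k)}\beta^{\cO(1)}$, and $k\leq n+1$.
\end{proof}

\section{Approximation algorithms}\label{sec:apx}

We first give an approximate decider for a fixed bound $L$. In Section~\ref{sec:search} we turn it into an approximation scheme.

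\subsection{Description of the algorithm}\label{sec:decider}

The decider receives $L$ and an integer $M\geq1$. Let
\[\eta=1/M,\qquad\Delta=\eta L/k,\qquad B=k(M+1)=L/\Delta+k.\]
To keep all numbers rational, we measure length in a polygonal norm. Let $\mathcal D$ consist of the unit vectors $\pm(M^2-i^2,\,2Mi)/(M^2+i^2)$ for the integers $-M\leq i\leq M$, and put $\|x\|=\max_{d\in\mathcal D}\langle d,x\rangle$. These vectors have angles $2\arctan(i/M)$ and $\pi+2\arctan(i/M)$, so every direction is within angle $\eta$ of one of them. Since $\cos\eta\geq1-\eta^2/2\geq1/(1+\eta)$, we have
\begin{equation}\label{eq:norm}
\|x\|\leq|x|\leq(1+\eta)\|x\|.
\end{equation}

For each $1\leq r\leq k$, each sector $\sigma$ and each integer $0\leq b\leq B$ we maintain a set $T_r(\sigma,b)$ of at most two directions of $\sigma$. These are directions in which the $r$th link of a path can pass the apex of $\sigma$ after the path has used length at most $b\Delta$. Whenever a direction is \emph{offered} to such a set, we keep only the first and the last, in the order of $\sigma$, of all directions offered to it so far.

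\subparagraph{Initialization}
For each sector $\sigma$ with apex $s$, the set $T_1(\sigma,0)$ consists of the endpoints of $\sigma$. All other sets are empty.

\subparagraph{Adding a link}
We proceed in rounds $r=1,\ldots,k-1$. In round $r$ we consider every stored direction $u\in T_r(\sigma,b)$, every sector $\tau$ and every integer $0\leq j\leq B-b$. Let $v$ and $w$ be the apices of $\sigma$ and $\tau$. We compute the set of possible bends
\begin{equation}\label{eq:I}
I=\bigl\{x\in\ray(v,u)\cap R^+_\sigma\cap R^-_\tau\ \bigm|\ \|x-v\|+\|w-x\|\leq j\Delta\bigr\}.
\end{equation}
By convexity, $I$ is empty or a possibly degenerate segment. If it is not empty, there are two cases.
\begin{enumerate}
\item[(i)] If $w\in I$, we offer both endpoints of $\tau$ to $T_{r+1}(\tau,b+j)$, each with bend $w$.
\item[(ii)] Otherwise, for each endpoint $x$ of $I$, we offer $w-x$ to $T_{r+1}(\tau,b+j)$, with bend $x$. This direction belongs to $\tau$ because $x\in R^-_\tau$.
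\end{enumerate}
Each direction is stored together with its bend and a pointer to its predecessor $u$.

\subparagraph{Putting things together}
Finally, we find the smallest $b$ such that $T_r(\tau,b)\neq\emptyset$ for some $r\leq k$ and some sector $\tau$ with apex $t$. We follow the pointers from this entry and return the path through the stored bends. If there is no such $b$, we report failure.

\subsection{Analysis of the approximation algorithm}

\subsubsection{Correctness}

We show first that every stored direction is realized by a path, and then that the discarded directions are not needed.

\begin{lemma}\label{lem:sound}
Let $u\in T_r(\sigma,b)$, let $v$ be the apex of $\sigma$, and let $q_1,\ldots,q_{r-1}$ be the bends found by following the pointers. Then $s=q_0,q_1,\ldots,q_{r-1},v$ is a path in $P$ whose length in the norm $\|\cdot\|$ is at most $b\Delta$. Moreover, $v-q_{r-1}$ is a non-negative multiple of $u$.
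\end{lemma}
\begin{proof}
For $r=1$ we have $v=s$, and the claim is trivial. Suppose that it holds for $u$, and that $u$ gives rise to an offer to $T_{r+1}(\tau,b+j)$ with bend $x$. By Lemma~\ref{lem:sector}(i), the segments $\overline{vx}$ and $\overline{xw}$ lie in $P$. By~\eqref{eq:I}, appending them adds at most $j\Delta$ to the length. The points $q_{r-1},v,x$ lie in this order on a line of direction $u$, so $\overline{q_{r-1}v}$ and $\overline{vx}$ merge into one link. In both cases (i) and (ii), the vector $w-x$ is a non-negative multiple of the offered direction.
\end{proof}

\begin{lemma}[Extreme rays]\label{lem:exit}
Let $\sigma$ be a sector with apex $v$, and let $u$ lie between $u',u''\in\sigma$. Let $x\in\ray(v,u)\cap R^+_\sigma$, and let $w$ be an anchor that sees $x$. Then some point $y\in\overline{xw}\cap R^+_\sigma$ lies on $\ray(v,u')$ or on $\ray(v,u'')$. It satisfies
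\[\|y-v\|+\|w-y\|\leq\|x-v\|+\|w-x\|.\]
\end{lemma}
\begin{proof}
If $x$ lies on one of the two rays, take $y=x$. Otherwise $\sigma$ is an arc, and $x$ lies in the open convex cone $C'$ bounded by the two rays. This cone is contained in the cone $C$ of Lemma~\ref{lem:sector}(ii). The set $\overline{xw}\cap C'$ is a connected subset of $P\cap C$ that contains $x\in R^+_\sigma$. By that lemma it lies in $R^+_\sigma$ and does not contain the anchor $w$. Hence the segment from $x$ to $w$ reaches the boundary of $C'$. Let $y$ be the first point where it does. Then $y$ lies on one of the two rays, and $y\in R^+_\sigma$ because this region is closed.

The inequality follows from $\|y-v\|\leq\|x-v\|+\|y-x\|$ and $\|y-x\|+\|w-y\|=\|w-x\|$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\opt_k\leq L$, then $T_r(\tau,b)\neq\emptyset$ for some $r\leq k$, some sector $\tau$ with apex $t$ and some $b\leq\opt_k/\Delta+k$.
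\end{lemma}
\begin{proof}
Take the path and the sectors of Lemma~\ref{lem:anchored}, and put $u_r=q_r-q_{r-1}$. Let $b_1=0$, and for $1\leq r<\kappa$ let
\[j_r=\bigl\lceil(\|q_r-v_r\|+\|v_{r+1}-q_r\|)/\Delta\bigr\rceil,\qquad b_{r+1}=b_r+j_r.\]
The pieces from $v_r$ to $v_{r+1}$ partition the path, so~\eqref{eq:norm} gives $b_\kappa\leq\opt_k/\Delta+k\leq B$. We show by induction that $u_r$ lies between two, possibly equal, directions of $T_r(\sigma_r,b_r)$. The case $r=\kappa$ then proves the lemma.

For $r=1$ the claim holds by the initialization. Assume that it holds for some $r<\kappa$, and write $\tau=\sigma_{r+1}$ and $w=v_{r+1}$. We apply Lemma~\ref{lem:exit} with $x=q_r$. It yields a direction $u\in T_r(\sigma_r,b_r)$ and a point $y\in\overline{q_rw}\cap\ray(v_r,u)\cap R^+_{\sigma_r}$ with $\|y-v_r\|+\|w-y\|\leq j_r\Delta$. The convex set $R^-_\tau$ contains $q_r$ and $w$, so it contains $y$. Hence $y$ belongs to the set $I$ computed for $u$, $\tau$ and $j_r$.

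If $w\in I$, then both endpoints of $\tau$ are offered to $T_{r+1}(\tau,b_{r+1})$. Otherwise $y\neq w$, and $w-y$ is a positive multiple of $u_{r+1}$. It is also a convex combination of the two vectors offered in case~(ii). In either case $u_{r+1}$ lies between two offered directions, and therefore between the two that are kept.
\end{proof}

\begin{corollary}\label{cor:decider}
Any path returned by the decider is a $k$-link path from $s$ to $t$ of length at most $(1+\eta)^2L$. If $\opt_k\leq L$, then the decider returns a path, and its length is at most $(1+\eta)(\opt_k+\eta L)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:sound} and~\eqref{eq:norm}, a path returned for the value $b$ has at most $k$ links and length at most $(1+\eta)b\Delta$. We always have $b\Delta\leq B\Delta=(1+\eta)L$. If $\opt_k\leq L$, then Lemma~\ref{lem:complete} shows that a path is returned with $b\Delta\leq\opt_k+\eta L$.
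\end{proof}

\subsubsection{Running time}

\begin{lemma}\label{lem:time}
The decider performs $\cO(k^3E^2M^2)$ arithmetic operations on rational numbers with $\cO(k\beta')$ bits, where $\beta'=\beta+\log(kM)$.
\end{lemma}
\begin{proof}
There are $\cO(kEB)$ stored directions, and each is paired with $\cO(E)$ sectors. Fix such a pair $u,\tau$. The function $\rho\mapsto\|\rho u\|+\|w-v-\rho u\|$ is non-decreasing for $\rho\geq0$, by the triangle inequality. It is piecewise linear. We obtain its $\cO(M)$ pieces in sorted order by tracing the ray $w-v-\rho u$ through the cones on which the norm is linear. Merging the pieces with the values $0,\Delta,\ldots,B\Delta$ gives the sets $I$ for all $j$ with $\cO(M+B)=\cO(B)$ operations. The total is $\cO(kE^2B^2)=\cO(k^3E^2M^2)$.

We represent directions by integer vectors. Endpoints of sectors have $\cO(\log N)$ bits. The last condition in~\eqref{eq:I} is equivalent to the inequalities $\langle d,x-v\rangle+\langle d',w-x\rangle\leq j\Delta$ for all $d,d'\in\mathcal D$. So an endpoint $x$ of $I$ is either $v$, or the intersection of $\ray(v,u)$ with a line $\langle a,x\rangle=c$, where $\langle a,u\rangle\neq0$ and $a,c$ are integral with $\cO(\beta')$ bits. In the latter case
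\[\langle a,u\rangle\,(w-x)=\langle a,u\rangle\,(w-v)-(c-\langle a,v\rangle)\,u,\]
and we store the right-hand side with the appropriate sign. It is linear in $u$, with coefficients of $\cO(\beta')$ bits. The bit length therefore grows by only $\cO(\beta')$ per round. Every other number is computed with $\cO(1)$ operations from stored directions and from numbers with $\cO(\beta')$ bits.
\end{proof}

\subsection{From the decider to an approximation scheme}\label{sec:search}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
If $\opt_k$ is finite, then $1\leq\opt_k\leq3kN$. We first call the decider with $M=1$ and bounds $L=2^i$, where $0\leq i\leq\lceil\log_2(3kN)\rceil$. If it fails for the largest $i$, then there is no $k$-link path. Otherwise, bisection finds with $\cO(\log\log(kN))$ calls an index $i$ for which it succeeds, such that either $i=0$ or it fails for $i-1$. By Corollary~\ref{cor:decider}, we have $2^{i-1}<\opt_k\leq2^{i+2}$.

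We make one more call, with $L=2^{i+2}$ and $M=\lceil17/\eps\rceil$. Since $\opt_k\leq L<8\,\opt_k$, it returns a $k$-link path of length at most
\[(1+\eta)(1+8\eta)\,\opt_k\leq(1+17\eta)\,\opt_k\leq(1+\eps)\,\opt_k.\]
The bounds on the running time follow from Lemma~\ref{lem:time}.
\end{proof}

\section{Hardness}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by a reduction from the table problem that is also used in~\cite{CD22}. An instance with $m$ tables is mapped to an instance with $k=2m$ links.

\begin{definition}[$m$-Table-SUM]
The input consists of finite sets $S_1,\ldots,S_m$ of non-negative integers and a target $U$. A selection is a tuple $(a_1,\ldots,a_m)\in S_1\times\cdots\times S_m$. The question is whether some selection has sum $U$.
\end{definition}

\subsection{General idea}

The domain is a thin corridor along a square spiral with $k$ legs. Every path must bend near each of its $k-1$ corners, so a $k$-link path has no bend to spare. At every second corner, L-shaped holes split the corridor into parallel \emph{channels}, one for each entry of a table. The channels reunite before the next corner, which we call a \emph{hub}. In each channel and each hub, the outer corner is cut off by a diagonal edge, its \emph{mirror}. See Figure~\ref{fig:gadget}.

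\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!20] (-1,-3.2) rectangle (3.2,-2);
\fill[gray!20] (-3.2,-1) rectangle (-2,3.2);
\fill[gray!20] (0,-2)--(1,-2)--(1,0.3)--(0.3,1)--(-2,1)--(-2,0)--(0,0)--cycle;
\fill[gray!20] (1.6,-2)--(2.6,-2)--(2.6,1.9)--(1.9,2.6)--(-2,2.6)--(-2,1.6)--(1.6,1.6)--cycle;
\draw (-1,-3.2)--(-1,-2)--(0,-2)--(0,0)--(-2,0)--(-2,-1)--(-3.2,-1);
\draw (1,-2)--(1,0.3)--(0.3,1)--(-2,1)--(-2,1.6)--(1.6,1.6)--(1.6,-2)--cycle;
\draw (3.2,-3.2)--(3.2,-2)--(2.6,-2)--(2.6,1.9)--(1.9,2.6)--(-2,2.6)--(-2,3.2)--(-3.2,3.2);
\draw[red,very thick] (1,0.3)--(0.3,1);
\draw[red,very thick] (2.6,1.9)--(1.9,2.6);
\draw[dashed] (-1,-2)--(3.2,-2) node[right] {$\Gamma_{2i-1}$};
\draw[dashed] (-2,-1)--(-2,3.2) node[above] {$\Gamma_{2i}$};
\draw[blue,thick,->] (1.416,-3.2)--(2.25,2.25)--(-3.2,1.416);
\fill (1.6,-2) circle (2pt);
\fill (-2,1.6) circle (2pt);
\end{tikzpicture}
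\caption{Two channels of an encoding gadget, not to scale. The domain is gray and the mirrors are red. The blue path pivots on the two ends of the inner wall of its channel.}
\label{fig:gadget}
\end{figure}

The mirrors push the bends inwards, and the inner walls of the channels push the links outwards. Each link acts as a lever: if it starts further inside, then it has to end further outside. Since all turns are left turns, this effect is passed on from link to link. We place the mirrors so that the channel of an entry $a$ lets the position on the hub mirrors advance by at most $a$ units, while reaching $t$ requires an advance of $U$ units. On the other hand, the channels of larger entries lie further outside and are longer.

\subsection{$m$-Table-SUM}

The following facts are folklore. We include the short proofs.

\begin{lemma}\label{lem:table}
$m$-Table-SUM is NP-hard when $m$ is part of the input, and it is W[1]-hard with parameter $m$. Unless ETH fails, inputs of bit length $\ell$ cannot be decided in time $f(m)\,\ell^{o(m)}$ for any function $f$.
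\end{lemma}
\begin{proof}
\textsc{Subset-Sum} is the case in which all tables have the form $\{0,a\}$. This gives NP-hardness.

For W[1]-hardness, suppose that we look for a clique of size $c$ in a graph on the vertices $1,\ldots,\nu$. We write numbers in base $2\nu+1$, with one digit for each ordered pair $(i,j)$ of distinct indices in $\{1,\ldots,c\}$. For each $i$ we create a table that contains, for every vertex $x$, the number with digit $x$ at all positions $(i,j)$. For each $i<j$ we create a table that contains, for every ordered pair $(x,y)$ of adjacent vertices, the number with digit $\nu-x$ at $(i,j)$ and digit $\nu-y$ at $(j,i)$. All other digits are zero. No carries occur, so the number with all digits equal to $\nu$ is the sum of a selection if and only if there is a clique of size $c$.

By the sparsification lemma~\cite{IPZ01}, ETH implies that for some $\delta>0$, $3$-SAT formulas with $p$ variables and clauses in total cannot be decided in time $\cO(2^{\delta p})$. The textbook reduction~\cite{CLRS} turns such a formula into a \textsc{Subset-Sum} instance with $2p$ numbers of $\cO(p)$ bits. Split these numbers evenly into $m$ groups, and let $S_i$ be the set of subset sums of the $i$th group. For fixed $m$, the result has bit length $\cO(p\,2^{2p/m})$. An algorithm as in the statement would contradict ETH once the constant $m$ is large enough.
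\end{proof}

We normalize the instance as follows. Delete all entries larger than $U$. If now a table is empty, or $U=0$, or $\sum_i\max S_i<U$, then the answer is immediate. Otherwise put $k=2m$ and multiply all numbers by $5k$. From now on, $U\geq10$, all entries lie in $[0,U]$, the entries and $U$ are multiples of $5k$, and $\sum_i\max S_i\geq U$.

\subsection{Construction}

We use three parameters: the lever ratio $\lambda$, the half-width $W$ of the corridor and a length scale $D$. They are
\[\lambda=U,\qquad W=2U^2,\qquad D=18W^2.\]

For every integer $r$, let $e_r$ be the vector $(1,0)$ rotated counterclockwise by $(r-1)\pi/2$. Let $c_0=(0,0)$ and
\[c_r=c_{r-1}+h_re_r,\qquad\text{where }h_r=(\lambda+1)rD\qquad(1\leq r\leq k).\]
The \emph{legs} $\overline{c_{r-1}c_r}$ form a square spiral. Non-consecutive legs are disjoint and lie on a grid of spacing $(\lambda+1)D$, so their distance in the maximum norm is at least $(\lambda+1)D$. At each $c_r$ we use the orthonormal coordinates
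\[[X,Y]_r=c_r+Xe_{r-1}+Ye_r.\]
In these coordinates the spiral arrives along the negative $Y$-axis and leaves along the negative $X$-axis. Since $e_{r-2}=-e_r$, consecutive coordinate systems are related by
\begin{equation}\label{eq:frames}
[X,Y]_{r-1}=[Y,\,-h_r-X]_r.
\end{equation}

The \emph{gate} $\Gamma_r$ is the segment of length $2W$ that is perpendicular to the $r$th leg and centred on it, at distance $rD$ from the end of the leg with odd index. Let $g_r$ and $g'_r=h_r-g_r$ be its distances from $c_r$ and $c_{r-1}$. Both are at least $D$. The ratio $g_r/h_r$ equals $1/(\lambda+1)$ for odd $r$ and $\lambda/(\lambda+1)$ for even $r$. A point on the line through $\Gamma_r$ has the form $[o,-g_r]_r=[-g'_r,o]_{r-1}$, and we call $o$ its \emph{offset}.

For $1\leq r<k$ we define the L-shaped sets
\[Q_r(\alpha,\omega,\mu)=\bigl\{[X,Y]_r\bigm|\alpha\leq\max(X,Y)\leq\omega,\ \ X+Y\leq\mu,\ \ Y\geq-g_r,\ \ X\geq-g'_{r+1}\bigr\}.\]
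Such a set is the union of two convex \emph{arms}: the incoming arm, where $X\geq\alpha$, and the outgoing arm, where $Y\geq\alpha$. Its edge on the line $X+Y=\mu$ is the mirror. The gates cut the corridor around the spiral into the pieces $K_r=Q_r(-W,W,\infty)$ for $1\leq r<k$ and the two rectangles
\[K_0=\{[X,Y]_0\mid-g'_1\leq X\leq W,\ |Y|\leq W\},\qquad K_k=\{[X,Y]_k\mid|X|\leq W,\ -g_k\leq Y\leq W\}.\]
Since $D>2W$, we have $K_{r-1}\cap K_r=\Gamma_r$, and non-consecutive pieces are disjoint. The domain $P$ is the union of the \emph{rooms} defined next.

\subsubsection{Initialization gadget}
This gadget consists of the room $K_0$ and the point $s=[0,-\lambda U]_0$.

\subsubsection{Encoding gadget}
For $1\leq i\leq m$, the $i$th encoding gadget has one room for each $a\in S_i$, namely the channel
\[Q_{2i-1}\bigl(\lambda a-1,\ \lambda a+3U,\ (2\lambda+3)a+U\bigr).\]
If $i<m$, it has one further room, the hub
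\[Q_{2i}(-W,\ W,\ -\lambda U).\]
Distinct entries differ by at least $10$. Hence the intervals $[\lambda a-1,\lambda a+3U]$ for $a\in S_i$ are pairwise disjoint, and they lie in $(-W,W)$. The channels are therefore pairwise disjoint subsets of $K_{2i-1}$.

\subsubsection{Terminal gadget}
This gadget consists of the room $K_k$ and the point $t=[-\lambda U,0]_k$. With $H=\sum_{r=1}^kh_r$, the bound on the length is
\[L=H+(3\lambda+3)U-(\lambda-1)mU+k.\]

\subsection{Correctness}

We begin with paths that are built from a selection. Arbitrary paths are treated in Section~\ref{sec:general}. Both parts rely on the following lemma, which says that the legs are long enough for the geometry to be linear up to an error of $1$.

\begin{lemma}[Lever]\label{lem:lever}
Let $p=[X',Y']_{r-1}$ and $q=[X,Y]_r$, where $X',Y',X,Y\in[-3W,3W]$.
\begin{enumerate}
\item[(i)] We have $h_r+X'+Y\leq|p-q|\leq h_r+X'+Y+1$.
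\item[(ii)] The segment $\overline{pq}$ meets the line through $\Gamma_r$ in exactly one point. Its offset differs by at most $1$ from
\[\frac{\lambda X+Y'}{\lambda+1}\quad\text{if $r$ is odd,}\qquad\text{and from}\qquad\frac{X+\lambda Y'}{\lambda+1}\quad\text{if $r$ is even.}\]
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:frames}, $p=[Y',-h_r-X']_r$. Put $h=h_r+X'+Y\geq2D-6W\geq D$. Then
\[h\leq|p-q|=\sqrt{h^2+(X-Y')^2}\leq h+\frac{36W^2}{2D}=h+1.\]
The crossing point is $(1-\theta)q+\theta p$ with $\theta=(g_r+Y)/h\in(0,1)$, and its offset is $(1-\theta)X+\theta Y'$. For $\theta_0=g_r/h_r$ we have
\[|\theta-\theta_0|=\frac{|(1-\theta_0)Y-\theta_0X'|}{h}\leq\frac{3W}{D}.\]
So the offset differs from $(1-\theta_0)X+\theta_0Y'$ by at most $6W\cdot3W/D=1$. Inserting the value of $\theta_0$ gives (ii).
\end{proof}

Consider a path from $s$ to $t$ through points $q_r=[X_r,Y_r]_r$, $0\leq r\leq k$, with all coordinates in $[-3W,3W]$. We write
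\[Z_{\mathrm{odd}}=\sum_{i=1}^m(X_{2i-1}+Y_{2i-1}),\qquad Z_{\mathrm{even}}=\sum_{i=1}^{m-1}(X_{2i}+Y_{2i}).\]
Summing Lemma~\ref{lem:lever}(i) over all links and using $X_0=Y_k=0$, we obtain
\begin{equation}\label{eq:length}
H+Z_{\mathrm{odd}}+Z_{\mathrm{even}}\ \leq\ \sum_{r=1}^k|q_r-q_{r-1}|\ \leq\ H+Z_{\mathrm{odd}}+Z_{\mathrm{even}}+k.
\end{equation}

\begin{definition}[Encoding path]
Let $(a_1,\ldots,a_m)$ be a selection with sum at least $U$. Let $z_0=0$ and $z_i=\min(U,a_1+\cdots+a_i)$. The encoding path of the selection is $q_0,\ldots,q_k$, where
\begin{align*}
q_{2i}&=\bigl[-\lambda z_i,\ -\lambda(U-z_i)\bigr]_{2i}&&(0\leq i\leq m),\\
q_{2i-1}&=\bigl[(\lambda+1)a_i+U-z_{i-1},\ (\lambda+1)a_i+z_i\bigr]_{2i-1}&&(1\leq i\leq m).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:yes}
Every encoding path is a $k$-link path from $s$ to $t$ in $P$. If the selection has sum $U$, then the length of the path is at most $L$.
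\end{lemma}
\begin{proof}
Since $z_0=0$ and $z_m=U$, we have $q_0=s\in K_0$ and $q_k=t\in K_k$. For $0<i<m$, the coordinates of $q_{2i}$ lie in $[-W,0]$ and have sum $-\lambda U$. So $q_{2i}$ lies in both arms of its hub. The coordinates of $q_{2i-1}$ lie in $[\lambda a_i,\lambda a_i+2U]$, and their sum is
\begin{equation}\label{eq:onmirror}
(2\lambda+2)a_i+U+z_i-z_{i-1}\leq(2\lambda+3)a_i+U.
\end{equation}
So $q_{2i-1}$ lies in both arms of the channel of $a_i$.

For the links $2i-1$ and $2i$, the fractions in Lemma~\ref{lem:lever}(ii) are
\[\frac{\lambda\bigl((\lambda+1)a_i+U-z_{i-1}\bigr)-\lambda(U-z_{i-1})}{\lambda+1}=\lambda a_i\qquad\text{and}\qquad\frac{-\lambda z_i+\lambda\bigl((\lambda+1)a_i+z_i\bigr)}{\lambda+1}=\lambda a_i.\]
Each of these links thus crosses its gate at an offset in $[\lambda a_i-1,\lambda a_i+1]$. The crossing point belongs to the channel of $a_i$ and to the room on the other side of the gate. It splits the link into two segments, each of which has both endpoints in one arm or in one of the rectangles $K_0,K_k$. By convexity, the link lies in $P$.

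If the sum is $U$, then equality holds in~\eqref{eq:onmirror} for all $i$. Hence $Z_{\mathrm{odd}}=(2\lambda+3)U+mU$ and $Z_{\mathrm{even}}=-(m-1)\lambda U$, and the upper bound in~\eqref{eq:length} equals $L$.
\end{proof}

\subsection{Size of coordinates}

\begin{lemma}\label{lem:size}
The set $P$ is a polygonal domain with $\cO(\sum_i|S_i|)$ vertices, and its edges are horizontal, vertical or of slope $\pm1$. All coordinates and $L$ are integers of absolute value $\cO(k^2U^5)$. The instance can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Every channel and every hub satisfies $2\alpha<\mu<2\omega$ and $\mu-\omega>-D$. It is therefore the heptagon with vertices
\[[\alpha,-g_r]_r,\quad[\omega,-g_r]_r,\quad[\omega,\mu-\omega]_r,\quad[\mu-\omega,\omega]_r,\quad[-g'_{r+1},\omega]_r,\quad[-g'_{r+1},\alpha]_r,\quad[\alpha,\alpha]_r.\]
Two rooms meet only where an end of a channel is attached to a hub, to $K_0$ or to $K_k$. These contacts are pairwise disjoint segments in the relative interiors of the gates. So $P$ is a polygonal domain, with one hole between any two neighbouring channels. The bounds follow from $h_r=\cO(kU^5)$.
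\end{proof}

\subsection{Correctness for general paths}\label{sec:general}

We now show that every $k$-link path determines a selection, and we bound the sum of this selection from both sides.

\begin{lemma}\label{lem:structure}
Every $k$-link path from $s$ to $t$ in $P$ has exactly $k$ links, and its $r$th bend is a point $q_r=[X_r,Y_r]_r$ with $X_r,Y_r\in[-3W,W]$. Each bend with even index lies in the corresponding hub. There is a selection $(a_1,\ldots,a_m)$ such that, for all $i$, the channel of $a_i$ contains $q_{2i-1}$, a point of $\overline{q_{2i-2}q_{2i-1}}\cap\Gamma_{2i-1}$ and a point of $\overline{q_{2i-1}q_{2i}}\cap\Gamma_{2i}$.
\end{lemma}
\begin{proof}
The pieces $K_0,\ldots,K_k$ form a chain. So the path visits all gates, and its first visits occur in the order $\Gamma_1,\ldots,\Gamma_k$. For $1\leq r<k$, let $\pi_r$ be the subpath that ends at the first visit to $\Gamma_{r+1}$ and starts at the last visit to $\Gamma_r$ before it. These subpaths occur in order and do not overlap. The subpath $\pi_r$ lies in $K_r$ and meets the gates only in its endpoints. Apart from points on the gates, $P\cap K_r$ consists of the rooms at $c_r$, which are closed and pairwise disjoint. Hence $\pi_r$ lies in a single room.

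The midpoint of a segment from $\Gamma_r$ to $\Gamma_{r+1}$ has both coordinates at most $(W-D)/2<-W$ in the system at $c_r$, so it is not in $K_r$. Thus each of the $k-1$ subpaths has a bend in its interior. There are at most $k-1$ bends. It follows that the path has exactly $k$ links, and that $\pi_r$ consists of a part of link $r$ and a part of link $r+1$, joined at $q_r$. We let $a_i$ be the entry whose channel contains $\pi_{2i-1}$.

It remains to bound the coordinates. As $q_r\in K_r$, we have $X_r,Y_r\leq W$. The first segment of $\pi_r$ starts at a point $[o,-g_r]_r$ with $o\leq W$. If $X_r<-3W$, then its midpoint has first coordinate less than $-W$ and second coordinate at most $(W-D)/2<-W$, so it is not in $K_r$. Therefore $X_r\geq-3W$. The same argument for the second segment gives $Y_r\geq-3W$.
\end{proof}

\begin{lemma}\label{lem:no}
If there is a $k$-link path from $s$ to $t$ in $P$ of length at most $L+1$, then some selection has sum $U$.
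\end{lemma}
\begin{proof}
Take the selection of Lemma~\ref{lem:structure}, and let $A$ be its sum. The channel of $a_i$ meets its two gates only at offsets of at least $\lambda a_i-1$. Lemma~\ref{lem:lever}(ii) therefore gives, for $1\leq i\leq m$,
\[\lambda X_{2i-1}+Y_{2i-2}\geq(\lambda+1)(\lambda a_i-2)\qquad\text{and}\qquad X_{2i}+\lambda Y_{2i-1}\geq(\lambda+1)(\lambda a_i-2).\]
We add these $k$ inequalities. With $Y_0=X_k=-\lambda U$ and $\lambda+1\leq2\lambda$, we get
\begin{equation}\label{eq:walls}
\lambda Z_{\mathrm{odd}}+Z_{\mathrm{even}}\geq2\lambda(\lambda+1)A+2\lambda U-4k\lambda.
\end{equation}
Each bend lies in its room, so the mirrors give
\begin{equation}\label{eq:mirrors}
Z_{\mathrm{odd}}\leq(2\lambda+3)A+mU\qquad\text{and}\qquad Z_{\mathrm{even}}\leq-(m-1)\lambda U.
\end{equation}
Substituting~\eqref{eq:mirrors} into~\eqref{eq:walls} and dividing by $\lambda$ yields
\[(2\lambda+3)A+U\geq(2\lambda+2)A+2U-4k,\]
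that is, $A\geq U-4k$. Both $A$ and $U$ are multiples of $5k$, so $A\geq U$.

For the other direction we use the length. By~\eqref{eq:length}, \eqref{eq:walls} and the first part of~\eqref{eq:mirrors}, it is at least
\begin{align*}
H+(\lambda Z_{\mathrm{odd}}+Z_{\mathrm{even}})-(\lambda-1)Z_{\mathrm{odd}}
&\geq H+2\lambda(\lambda+1)A+2\lambda U-4k\lambda-(\lambda-1)\bigl((2\lambda+3)A+mU\bigr)\\
&=H+(\lambda+3)A+2\lambda U-(\lambda-1)mU-4k\lambda\\
&=L+(\lambda+3)(A-U)-4k\lambda-k.
\end{align*}
If $A>U$, then $A-U\geq5k$, and the length is at least $L+k\lambda+14k>L+1$. Hence $A=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If the $m$-Table-SUM instance has a solution, then $\opt_k\leq L$ by Lemma~\ref{lem:yes}. Otherwise $\opt_k>L+1$ by Lemma~\ref{lem:no}. By Lemma~\ref{lem:size}, the reduction takes polynomial time and the edges have the stated slopes. Since $k=2m$, all three lower bounds of Lemma~\ref{lem:table} carry over.

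Finally, the selection of all maxima has sum at least $U$, so a $k$-link path exists by Lemma~\ref{lem:yes}. No path has fewer links, by Lemma~\ref{lem:structure}. Thus $k$ is the link distance of $s$ and $t$.
\end{proof}

\begin{corollary}\label{cor:precision}
Unless $\mathrm{P}=\mathrm{NP}$, no algorithm computes a $k$-link path of length at most $(1+\eps)\,\opt_k$ in a polygonal domain in time polynomial in $n$, $\log N$ and $\log(1/\eps)$.
\end{corollary}
\begin{proof}
Run such an algorithm on the constructed instance with $\eps=1/(2L)$. The returned path has length at most $L+\frac12$ if some selection has sum $U$, and more than $L+1$ otherwise. Evaluating its length up to an additive error of $\frac18$ distinguishes the two cases in polynomial time.
\end{proof}

\end{document}
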